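# Fermionic two-loop weak corrections to prompt-photon hadro-production at finite transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two-loop weak corrections with a closed fermion loop to $q\bar q\to\gamma g$ and $qg\to\gamma q$, for arbitrary beam helicities and with exact dependence on $M_W$, $M_Z$ and $m_t$. They are low-dimensional integrals of explicit functions, valid from RHIC to LHC energies. For these processes, two-loop weak effects were previously available only in the high-energy logarithmic approximation. At low energy the two-loop term is suppressed by $\hat s/M_Z^2$, whereas the one-loop term is suppressed by $\hat s^2/M_W^4$.

Keywords: Standard Model, Electroweak corrections, Two-loop calculations, Prompt photons

## 1 Prompt-photon hadro-production beyond one loop

The reactions
$$q\bar q\to\gamma g,\qquad q(\bar q)\,g\to\gamma\,q(\bar q)\tag{1}$$
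probe the gluon density of polarised and unpolarised protons. They also serve to calibrate the $Z$+jet background in searches with missing energy. Weak loops reduce their rate at large transverse momentum and generate parity-violating beam asymmetries.

Maina, Moretti and Ross [1] computed the one-loop weak corrections to (1) and to $Z$+jet production, including the asymmetries. Kühn, Kulesza, Pozzorini and Schulze gave analytic one-loop results and added the leading and next-to-leading two-loop Sudakov logarithms [2,3]. These logarithms enter the predictions of [4]. They have been resummed [5] and recently automated [6]. The bosonic mixed QCD–electroweak two-loop amplitudes for $Z$+jet were obtained in [7]. As far as we know, no part of the purely weak two-loop correction to (1) is known at finite $\hat s/M_W^2$.

Two-loop electroweak graphs fall into two gauge-invariant classes, with and without closed fermion loops. The fermionic class has been evaluated by numerical or semi-numerical methods for $e^+e^-\to ZH$ [8] and for fermion-pair production [9]. The bosonic class has followed for one Drell–Yan channel [10]. For the simpler Sudakov form factor, the contribution of massless fermion loops is known exactly [11].

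The aim of this paper is to obtain the whole fermionic class of weak corrections to (1). It comprises the $W$, $Z$ and $\gamma Z$ self-energies and the $\gamma WW$, $\gamma ZZ$ and $\gamma\gamma Z$ triangles, inserted in one-loop graphs up to boxes. The result is Eq. (21).

We use the familiar dispersive treatment of self-energy insertions, and the idea of writing a loop as an integral over the virtuality of the exchanged boson [12]. The step that makes the triangles tractable is Eq. (13). It shows that, for an on-shell photon, the outer loop simply evaluates the vertex at virtualities $ux$ and $ty$, with polynomial weights in $x$ and $y$.

## 2 Calculation and results

All momenta are outgoing: quark $p_1$, antiquark $p_2$, photon $k\equiv k_3$ and gluon $k_4$. We set $s=(p_1+p_2)^2$, $t=(p_1+k)^2$ and $u=(p_1+k_4)^2$. Every invariant and virtuality carries $+i0$.

For a left-handed quark line with helicities $(-,+,+,-)$, we write the amplitude as the Born term times $1+R_L(t,u)$. Its mirror image defines $R_R(t,u)$. By CP, reversing both boson helicities exchanges $t$ and $u$. The other configurations have no Born term.

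The external quark is $u$, $d$, $c$ or $s$, with charge $Q$ and chirality $\lambda$. Its left-handed component has isospin $T_3$. We define
$$Q'=Q-2T_3,\qquad I=\frac{T_3\delta_{\lambda L}-s_W^2Q}{s_Wc_W},\qquad \kappa=\frac{\alpha}{4\pi},\qquad \int_\triangle=\int_0^1\!dx\int_0^{1-x}\!dy,$$
together with $\bar x=1-x$ and $\zeta=1-x-y$. Other Feynman parameters run from 0 to 1. Only the top quark is massive, and quark mixing is neglected.

We work in $D=4-2\epsilon$ dimensions. Fermion loops are subtracted in the $\overline{\rm MS}$ scheme for the couplings and on shell for $M_W$ and $M_Z$. As in [1], we omit the pure QED graphs, in which both ends of the exchanged line are photons. They are separately gauge invariant.

The external photon is treated as a background field, in the background Feynman gauge [13]. Its self-energy and its mixing with the $Z$ then only set the Born coupling to $\alpha(0)$, and there is no photon–$W$–Goldstone vertex.

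By colour, the gluon cannot attach to the closed loop. Scalars do not couple to the open line, and tadpoles are absorbed in the masses. Every remaining graph therefore consists of the open line and one exchanged vector boson, corrected by a fermion loop in the photon background.

### 2.1 The exchanged boson

The null vector $n^\mu=\langle4|\gamma^\mu|3]$ serves as polarisation vector for both external bosons. Let $F^{\mu\nu}=k^\mu n^\nu-n^\mu k^\nu$. The exchanged boson leaves the vertex $\nu$ with momentum $r+k$. It reaches the vertex $\mu$, on the side of quark 1, with momentum $r$. We write
$$v_1=r^2,\qquad v_2=(r+k)^2,\qquad r_z=r+zk,\qquad v_z=r_z^2=\bar zv_1+zv_2 .$$

Let $P$ be the covariant momentum of a boson of charge $Q_W$. Its kinetic operator, and the part linear in the photon, are
$$\mathcal D^{\mu\nu}=P^2g^{\mu\nu}+2[P^\mu,P^\nu],\qquad \delta\mathcal D^{\mu\nu}=2Q_W\,(n\!\cdot\! r\,g^{\mu\nu}-F^{\mu\nu}).\tag{2}$$
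In a source-free background $\mathcal D^{\mu\nu}P_\nu=P^\mu P^2$. For any function $d$, the linear part of $d(\mathcal D)$ is $d[v_1,v_2]\,\delta\mathcal D$, where $d[a,b]=(d(a)-d(b))/(a-b)$.

We split the fermion loop in the background as
$$\Sigma(\mathcal D)^{\mu\nu}+P^\mu\,\Sigma_\parallel(P^2)P^\nu+\Gamma^{\mu\nu},\tag{3}$$
where $\Sigma(v)$ is the ordinary transverse self-energy. The first two terms are gauge covariant and reproduce the loop without the photon. Hence $\Gamma$ is gauge invariant by itself.

Since $F$ is self-dual and $Fk=0$, $\Gamma$ is a combination of $F$,
$$U^{\mu\nu}=k^\mu(Fr)^\nu,\qquad U'^{\mu\nu}=(Fr)^\mu k^\nu=U^{\mu\nu}+\tfrac12(v_2-v_1)F^{\mu\nu},\tag{4}$$
and of longitudinal terms proportional to $r^\mu$ or $(r+k)^\nu$. In particular it contains no $g^{\mu\nu}$ term. With $d(v)=1/(v-M^2+\Sigma(v))$, the propagator is
$$d(\mathcal D)-d(v_1)\,\Gamma\,d(v_2)+\text{longitudinal terms}.\tag{5}$$

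The longitudinal terms do not contribute. Contracting one end with the open line and summing over insertions cancels the quark propagators inside the loop. What remains is the quark current times a gauge-invariant vector built from the photon alone. That vector is proportional to $k_\rho F^{\rho\nu}=0$. Equality up to longitudinal terms is denoted by $\simeq$; thus $r_z^\mu\simeq zk^\mu$ and $r_z^\nu\simeq-\bar zk^\nu$.

The self-energies are standard. For loop masses $m,m'$, put $\Delta=\xi m^2+\bar\xi m'^2-\xi\bar\xi v$ and $B=1/\epsilon-\ln(\Delta/\mu^2)$. Then
$$\begin{aligned}\Sigma_W&=\frac{\kappa}{s_W^2}\sum_{\rm doublets}N_c\int d\xi\,(2\xi\bar\xi v-\xi m^2-\bar\xi m'^2)B,\\ \Sigma_{VV'}&=\kappa\sum_fN_c\int d\xi\,\big[4(g_Lg_L'+g_Rg_R')\xi\bar\xi v-2m^2(g_L-g_R)(g_L'-g_R')\big]B.\end{aligned}\tag{6}$$
The couplings $g_{L,R}$ of the loop fermion are $Q_f$ for the photon and $I_f$ for the $Z$. Renormalisation drops $1/\epsilon$ and subtracts ${\rm Re}\,\Sigma(M^2)$ from $\Sigma_W$ and $\Sigma_{ZZ}$.

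By the dispersion relation for $\Sigma$, the two-loop part of $d$ is a superposition of $1/(v-\sigma)$ and its $\sigma$-derivatives, with a density of order $1/\sigma$ at large $\sigma$. The one-loop amplitudes below are finite and fall like $\ln\sigma/\sigma^2$. It therefore suffices to compute the first term of (5) for $d=1/(v-\sigma)$ and to express the answer linearly in $d$.

### 2.2 Photon emission from the quark line

We strip the couplings and leave slashes understood inside spinor strings and traces. A quark propagator is $p/p^2$, an external vertex is $n$, and the loop is $\int d^Dr/(i\pi^2)\,\gamma^\mu\cdots\gamma_\mu\,d(r^2)$. All graphs then add with a plus sign.

Let $S=2(n\!\cdot\!p_1)\langle1|n|2]$. The two Born graphs are $S/\tau$ with $\tau=t,u$, and their sum is $-Ss/(tu)$. We use
$$k_i\,n\,k_i=0,\qquad \langle1|k_3nk_4|2]=0,\qquad \langle1|k_4nk_3|2]=-s\langle1|n|2].\tag{7}$$

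Put $h(v)=\ln[(\sigma-v)/\mu^2]-1/\epsilon+1/2$, so that $h'=d$. Relative to the Born graph $S/\tau$:

- the external legs together give $h(0)$;
- the internal self-energy gives $2\int d\xi\,\bar\xi\,h(\xi\tau)$;
- each of the two vertex graphs gives $-2\int d\xi\,\bar\xi\,h(\xi\tau)$.

In the vertex graphs only the term quadratic in the shifted loop momentum survives (7). After an integration by parts, these graphs contribute to the ratio to the full Born term
$$\frac{tu}{s}\sum_{\tau=t,u}\int d\xi\,\bar\xi^2\,d(\xi\tau).\tag{8}$$

In the box, let the quark momenta be $a,b,c$, counted from quark 1, with Feynman parameters $x,y,x_3$. The boson has parameter $x_0$. The numerator is $-4(n\!\cdot\!b)\langle1|cna|2]$. The shift sends $n\!\cdot\!b\to x_0\,n\!\cdot\!p_1$, and (7) gives the ratio
$$\frac{2tu}{s}\int_\triangle\int_0^\zeta dx_3\;x_0\Big(\frac{sf_\tau}{\Delta_\tau^2}+\frac1{\Delta_\tau}\Big),\qquad \Delta_\tau=x_0(\sigma-y\tau)-xx_3s.\tag{9}$$
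Here $f_t=\bar x(x+y+x_0)$ and $f_u=\zeta(x+x_0)$.

Change variable to $\rho=xx_3/x_0$, so that $x_0=\zeta x/(x+\rho)$. The inner integral becomes $-\int_0^\infty d\rho\,(sf_\tau d'+x_0d)/(x+\rho)$, with argument $y\tau+\rho s$. Since $x_0/(x+\rho)=-\partial_\rho x_0$, integration by parts turns it into
$$-\zeta\,d(y\tau)-s\int_0^\infty\frac{d\rho}{x+\rho}\,(f_\tau+\zeta x)\,d'(y\tau+\rho s).$$
The first term cancels (8).

In the second term, integration by parts in $x$ replaces $\phi(x)x_0$ by $\partial_x(\phi\,\zeta x)$ for any polynomial $\phi$. There is no boundary term. Then $f_t+\zeta x\to\bar x^2$ and $f_u+\zeta x\to\zeta^2$. The correction due to a neutral boson is therefore
$$K_A[d]=-2tu\int_\triangle\int_0^\infty\frac{d\rho}{\rho+x}\Big[\bar x^2\,d'(yt+\rho s)+\zeta^2\,d'(yu+\rho s)\Big].\tag{10}$$

### 2.3 Photon emission from the exchanged boson

With the signs of Sect. 2.2, these graphs contain minus the linear part of (5). For an odd string $\Xi$ of Dirac matrices and arbitrary spinors $i,j$, the Schouten identity gives
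$$\begin{aligned}\langle i|\gamma_\mu\Xi\gamma_\nu|j]\,F^{\mu\nu}&=-2\langle34\rangle[3j]\,[3|\Xi|i\rangle,\\ \langle i|\gamma_\mu\Xi\gamma_\nu|j]\,U^{\mu\nu}&=-\langle34\rangle\langle i3\rangle[3j]\,[3|\Xi\,r|3].\end{aligned}\tag{11}$$
Contractions of two loop momenta vanish in both expressions, because $[33]=0$.

Suppose first that the gluon sits on an external leg. After the Feynman shift, the loop momenta lie in the span of $k$ and $p_1$, or of $k$ and $p_1+k_4$. In the latter case $\langle i|\propto[3|(p_1+k_4)$. Both expressions (11) then vanish, so only the box contributes to $F$ and $U$.

In the box, $\Xi=anb$ with $a=p_1-r$ and $b=a+k_4$. Take the scalar factor on the boson line to be $1/(v_z-\sigma)^2$ at fixed $z$. Give $b$ and $a$ the Feynman parameters $x$ and $y$. The measure is $\zeta\,dx\,dy$, and
$$r\to(x+y)p_1+xk_4-z\zeta k,\qquad \Delta_\Box=\zeta(\sigma-\bar z\,ux-z\,ty).$$
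Using (7) and (11), the three tensors give the integrands
$$F:\ -\frac{Ss\,\zeta\bar x}{\Delta_\Box^2},\qquad U:\ \frac{Ss\,\zeta\,ty}{2\Delta_\Box^2},\qquad n\!\cdot\!r\,g:\ -S(x+y)\Big(\frac{s\,\bar x\bar z\zeta}{\Delta_\Box^2}+\frac1{\Delta_\Box}\Big).\tag{12}$$

In the first two, all powers of $\zeta$ cancel. What is left of the denominator is the original scalar factor, evaluated at $v_1=ux$ and $v_2=ty$. Relative to the Born term we obtain the rule
$$F\,\Phi(v_1,v_2)\to tu\int_\triangle\bar x\,\Phi(ux,ty),\qquad U\,\Phi(v_1,v_2)\to-\frac{tu}2\int_\triangle ty\,\Phi(ux,ty).\tag{13}$$

Any product of two or more factors $1/(v_{z_i}-\sigma_i)$ is, by Feynman parameters, a superposition of $1/(v_z-\sigma)^2$ and its $\sigma$-derivatives. So (13) holds for all superpositions of such products. This covers every $\Phi$ needed below.

We now complete the term $d(\mathcal D)$, using $-d[v_1,v_2]=\int dz/(v_z-\sigma)^2$. With the gluon on an external leg, the $g^{\mu\nu}$ part of (2) gives, relative to $S/\tau$,
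$$-2\int d\xi\,dz\,\bar\xi\,\big[h(z\xi\tau)+z\xi\tau\,d(z\xi\tau)\big]=-2\int d\xi\,\bar\xi\,h(\xi\tau).$$
This equals the vertex graph of Sect. 2.2.

Hence, when the boson carries the whole charge, the graphs other than the box again sum to (8). Adding the $g^{\mu\nu}$ box gives $(tu/s)H$, where
$$\begin{aligned}H&=\sum_\tau\int d\xi\,\bar\xi^2d(\xi\tau)-2\int_\triangle(x+y)\int dz\,\big[d(v_z)+s\bar x\bar z\,d'(v_z)\big]\\&=-2s\int_\triangle x\bar x\;d[ux,ty],\end{aligned}\tag{14}$$
and now $v_z=\bar z\,ux+z\,ty$.

Both lines of (14) are analytic at large $\sigma$, so it suffices to compare them for $d=v^m$. Use $\int_\triangle x^iy^j=i!\,j!/(i+j+2)!$ and $s=-t-u$. For $i+j=m-1$, put
$$c_{ij}=\frac{2\,(i+1)!\,j!}{(m+1)\,(m+3)!}.$$
In the first line, the terms without $d'$ give $s\sum c_{ij}(j+1)u^it^j$. The $d'$ term gives $-s\sum c_{ij}[(m+1)(m+3)-(i+1)(m+2)]u^it^j$. Their sum is
$$-2s\sum\frac{(i+1)!\,j!\,(j+2)}{(m+3)!}\,u^it^j,$$
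which equals the second line.

By (13), the $F$ part of (2) adds $2tu\int_\triangle\bar x\,d[ux,ty]$. The total is
$$K_W[d]=2tu\int_\triangle\bar x^2\,\frac{d(ux)-d(ty)}{ux-ty}.\tag{15}$$
The graphs are linear in the charges, and $Q=Q'+2T_3$. The $W$ therefore contributes $Q'K_A+2T_3K_W$.

### 2.4 Fermion triangles

Consider the $W$ loop, and let the photon leave the fermion that runs from $\nu$ to $\mu$. This fermion has charge $Q_f$ and mass $m$, and its partner has mass $m'$. Give its two propagators the Feynman parameters $\xi\bar z$ and $\xi z$.

With $c=l+\bar\xi r_z$ and $c'=l-\xi r_z$, the linear part of the loop is
$$-CQ_f\int\xi\,d\xi\,dz\,\big\langle{\rm tr}_L[\gamma^\mu N\gamma^\nu c']\big\rangle,\qquad C=\frac{\kappa N_c}{2s_W^2}.\tag{16}$$
The integration over $l$ gives $\langle1\rangle=-1/\Delta$ and $\langle l^\alpha l^\beta\rangle=g^{\alpha\beta}B/2$, with $\Delta$ and $B$ taken at $v_z$. The numerator is
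$$N=(c-zk)\,n\,(c+\bar zk)+m^2n=V+(1-2z)\,Fc-\tfrac12\{c,kn\},$$
where $V=2(n\!\cdot\!c)\,c-(c^2-m^2)\,n$.

By Sect. 2.1, the $g^{\mu\nu}$ terms belong entirely to $\Sigma(\mathcal D)$, so we drop them. The $\gamma_5$-even traces of $V$, $Fc$ and $-\frac12\{c,kn\}$ in $D$ dimensions are, respectively,
$$\begin{aligned}\Theta_V&=\frac{8\xi\bar\xi^2}{\Delta}(n\!\cdot\!r)\,r_z^\mu r_z^\nu+2\xi(B-\bar\xi\,\partial_\xi B)(n^\mu r_z^\nu+r_z^\mu n^\nu),\\ \Theta_1&\simeq\frac{2\xi\bar\xi}{\Delta}(zU-\bar zU'),\\ \Theta_2&\simeq2(B-1)F+\frac{2\xi\bar\xi}{\Delta}(v_zF+zU+\bar zU').\end{aligned}\tag{17}$$
We used $m^2-\bar\xi^2v_z=\Delta+\bar\xi\,\partial_\xi\Delta$.

Integrate $\xi\Theta_V$ by parts in $\xi$, and apply
$$\int dz\,(2z-1)\phi(v_z)=(v_2-v_1)\int dz\,z\bar z\,\phi'(v_z).$$
It becomes $2\xi\bar\xi BF-4z\bar z\,\xi^2\bar\xi^2(U+U')/\Delta$. The full even integrand $\xi[\Theta_V+(1-2z)\Theta_1+\Theta_2]$ is then
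$$2\xi\Big[(1+\bar\xi)B-1+\frac{\xi\bar\xi v_z}{\Delta}\Big]F+\frac{4z\bar z\,\xi^3\bar\xi}{\Delta}(U+U').$$

By (2) and (6), the part belonging to $\Sigma(\mathcal D)$ is $4\xi\bar\xi(2B-1+\xi\bar\xi v_z/\Delta)F$. After subtracting it, the coefficient of $B$ is $\partial_\xi(-2\xi^2\bar\xi)$, so the pole cancels. One more integration by parts leaves
$$-\big[\tfrac13+2(m^2-m'^2)J\big]F+4z\bar z\,\tilde J\,(U+U'),$$
with
$$J=\int\frac{\xi^2\bar\xi\,d\xi}{\xi m^2+\bar\xi m'^2-\xi\bar\xi v_z},\qquad \tilde J=\int\frac{\xi^3\bar\xi\,d\xi}{\xi m^2+\bar\xi m'^2-\xi\bar\xi v_z}.\tag{18}$$

The $\gamma_5$-odd part is ambiguous only by a mass-independent polynomial. This cancels in the sum over a generation, so we may work in four dimensions.

The odd trace of $V$ is proportional to $\int\xi\,d\xi\,[\xi(B-\bar\xi\partial_\xi B)-2\bar\xi B]=0$. Since $kn$ annihilates angle spinors, $\frac12\{c,kn\}$ acts as $Fc$ in the left-handed trace. The other two odd traces therefore sum to $-\Theta_1-(1-2z)\Theta_2$. With the same $z$-identity, this integrates to $2(zv_2-\bar zv_1)JF$. Altogether,
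$$\Gamma\simeq CQ_f\int dz\,\Big\{\big[\tfrac13+2(m^2-m'^2)J\big]F-4z\bar z\tilde J(U+U')-2(zv_2-\bar zv_1)JF\Big\}.\tag{19}$$

Emission from the partner follows by charge conjugation. One replaces $Q_f\to-Q_{f'}$, exchanges $m$ and $m'$, and reverses the sign of the last term. On the $W$ mass shell, the even terms are the fermionic dipole and quadrupole moments studied in [14].

For neutral bosons, take couplings $g_{L,R}$ at $\mu$ and $g'_{L,R}$ at $\nu$. The even terms cancel between the two emissions. The factor $(zv_2-\bar zv_1)J$ is multiplied by $g_Lg_L'-g_Rg_R'$. The trace with two mass insertions adds to it
$$(g_Lg_R'-g_Rg_L')\,m^2\!\int\frac{\xi\,d\xi}{\Delta}=(g_Lg_R'-g_Rg_L')\big(v_zJ+\tfrac12\big).$$
The constant cancels in the sum over a generation, leaving
$$\Gamma\simeq-4\kappa F\sum_fN_cQ_f\int dz\,J\,\big[zv_2(g_L-g_R)(g_L'+g_R')-\bar zv_1(g_L+g_R)(g_L'-g_R')\big].\tag{20}$$
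This is Rosenberg's form of the axial triangle [15]. For equal masses the sum over fermions vanishes, so only the difference between a massive and a massless top quark survives.

### 2.5 The two-loop amplitude

Combining (5), (10), (13), (15), (19) and (20) gives the main result. The one-loop weak correction plus the complete fermionic two-loop weak correction is
$$\boxed{\begin{aligned}R_\lambda(t,u)={}&\kappa\Big\{K_A[d_0]+\frac{\delta_{\lambda L}}{2s_W^2Q}\big(Q'K_A[d_W]+2T_3K_W[d_W]\big)\Big\}\\&+\kappa^2\,\frac{tu}{Q}\int_\triangle\Big(\frac{\delta_{\lambda L}}{4s_W^4}\,G_W\pm G_0\Big),\end{aligned}}\tag{21}$$
with the upper sign for $\lambda=L$. The propagators are
$$\begin{aligned}d_W&=\frac1{v-M_W^2}-\frac{\Sigma_W}{(v-M_W^2)^2},\\ d_0&=\frac{I^2}{v-M_Z^2}-\frac{I^2\,\Sigma_{ZZ}}{(v-M_Z^2)^2}-\frac{2QI\,\Sigma_{\gamma Z}}{v(v-M_Z^2)}.\end{aligned}\tag{22}$$

The triangle terms are evaluated at $v_1=ux$ and $v_2=ty$:
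$$\begin{aligned}G_W&=\frac{2T_3(9E_0+2E_t+E_b)+2O_t-O_b-O_0}{(v_1-M_W^2)(v_2-M_W^2)},\\ G_0&=-8\bar x\int dz\,(J_{tt}-J_0)\big[zv_2\,\mathcal A(v_1)\mathcal V(v_2)-\bar zv_1\,\mathcal V(v_1)\mathcal A(v_2)\big].\end{aligned}\tag{23}$$
Here
$$\begin{aligned}E&=\int dz\,\Big\{\bar x\big[\tfrac13+2(m^2-m'^2)J\big]+2z\bar z\,\tilde J\,\big[\bar xv_1+(1+x)v_2\big]\Big\},\\ O&=-2\bar x\int dz\,(zv_2-\bar zv_1)J,\\ \mathcal A(v)&=\frac{I}{2s_Wc_W(v-M_Z^2)},\qquad \mathcal V(v)=\frac{4Q}{3v}+\Big(1-\frac83s_W^2\Big)\mathcal A(v).\end{aligned}\tag{24}$$

The labels $0,t,b,tt$ stand for $(m,m')=(0,0),(m_t,0),(0,m_t),(m_t,m_t)$. The integer weights in $G_W$ are sums of $N_cQ_f$, multiplied by $2T_3^f$ in the case of $E$. The functions (6) and (18) are elementary; for example, $J_0=-1/(2v_z)$ and $\tilde J_0=-1/(3v_z)$. All integrals are ultraviolet and infrared finite.

With $\hat u=(p_q-p_\gamma)^2$ for an incoming quark of momentum $p_q$, the polarised cross sections are
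$$\begin{aligned}\frac{d\hat\sigma}{d\hat t}(q_\lambda g)&=\frac{2\pi\alpha(0)\alpha_SQ^2}{3\hat s^2}\times\begin{cases}(-\hat u/\hat s)\,[1+2\,{\rm Re}\,R_\lambda(\hat s,\hat u)],&\text{opposite helicities},\\ (-\hat s/\hat u)\,[1+2\,{\rm Re}\,R_\lambda(\hat u,\hat s)],&\text{equal helicities},\end{cases}\\ \frac{d\hat\sigma}{d\hat t}(q_\lambda\bar q)&=\frac{16\pi\alpha(0)\alpha_SQ^2}{9\hat s^2}\Big\{\frac{\hat u}{\hat t}\,[1+2\,{\rm Re}\,R_\lambda(\hat t,\hat u)]+(\hat t\leftrightarrow\hat u)\Big\}.\end{aligned}\tag{25}$$
In the annihilation channel the antiquark has the opposite helicity to the quark. The $\bar qg$ channel follows by CP.

The squared one-loop amplitude contains no fermion loop. Hence (25) includes all fermionic virtual weak terms of relative order $\alpha^2$, for the rate and for each beam asymmetry defined in [1].

### 2.6 RHIC

Write $R=R^{(1)}+R^{(2)}$ for the one- and two-loop parts, and let all invariants be small compared with $M_W^2$. Expanding (10) and (15) gives
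$$R_\lambda^{(1)}\to\kappa\,tu\Big[\frac{2I^2\Lambda_Z}{3M_Z^4}+\frac{\delta_{\lambda L}}{2s_W^2QM_W^4}\Big(\frac23Q'\Lambda_W-T_3\Big)\Big],\qquad\Lambda_V=\ln\frac{M_V^2}{-s}+\frac{13}{12}.\tag{26}$$
There is no term of order $1/M^2$.

At two loops such a term arises from the two contributions with one virtual photon. In $d_0$ one has
$$\Sigma_{\gamma Z}\to-\frac{10\kappa\,(3-8s_W^2)}{9s_Wc_W}\,v\ln(-v),$$
up to a multiple of $v$ that drops out of $K_A$. In $G_0$ one has $J_{tt}\to0$. Therefore
$$R_\lambda^{(2)}\to\frac{\kappa^2I}{s_Wc_WM_Z^2}\Big[-\frac{20}9(3-8s_W^2)\,Q\,Y_1\pm\frac83\,Y_2\Big],\tag{27}$$
where $Y_1=K_A[\ln(-v)]$ and $Y_2=tu\int_\triangle\bar x\int dz\,(2z-1)/v_z$.

The integral over $x+y$ factorises in both. The remaining integrals reduce, by division of polynomials, to
$$\int_0^1dx\,\frac{\ln[\bar xa/(xb)]}{\bar xa-xb}=\frac{\ln^2(a/b)+\pi^2}{2(a+b)}.$$
With $\ell_\tau=\ln(-\tau)-\ln(-s)$, $X_\tau=\ell_\tau^2+\pi^2$ and $\ell=\ell_t-\ell_u$, we find
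$$\begin{aligned}Y_1&=t\Big(1+\frac tu+\frac{t^2}{3u^2}\Big)X_t+\frac u3X_u+\frac t3\Big[\Big(5+\frac{2t}u\Big)\ell_t+1\Big],\\ Y_2&=-\frac{tu}s\Big[\Big(\frac12+\frac{7t}{4s}+\frac{t^2}{s^2}\Big)(\ell^2+\pi^2)+\Big(\frac52+\frac{2t}s\Big)\ell+1\Big].\end{aligned}\tag{28}$$

Thus parity violation of order $G_F\hat s$ is absent from the one-loop amplitudes (1) but present at two loops. The ratio $R^{(2)}/R^{(1)}$ scales as $\kappa M_Z^2/\hat s$, which is about $10^{-2}$ at $\sqrt{\hat s}=20$ GeV. The conclusion of [1], that these asymmetries are too small to observe at RHIC, is stable against the fermionic two-loop terms.

### 2.7 Tevatron and LHC

The high-energy limit allows comparisons with known results. None of them was used in the derivation. For $d=1/(v-M^2)$ and $L_\tau=\ln(-\tau/M^2)$, Eqs. (10) and (15) give
$$\begin{aligned}K_A&\to-L_s^2+3L_s-\frac{2\pi^2}3-\frac52+\frac{s^2}{u^2}X_t+X_u+\Big(3+\frac{2t}u\Big)\ell_t,\\ K_W&\to-2L_tL_u+3L_t+\frac{\pi^2}3-\frac52.\end{aligned}\tag{29}$$
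After the helicity sum these reproduce the asymptotic one-loop result of [3], including its constants. With the inputs of that paper, they give $-8.86\%$ for $u\bar u\to\gamma g$ at $\sqrt{\hat s}=2$ TeV and $90^\circ$. This is the value implied by its Table 1.

For the two-loop comparisons, take massless loop fermions and $\mu=M$. Then
$$\Sigma=\beta v\big[\tfrac53-\ln(-v/M^2)\big]-\tfrac53\beta M^2,$$
with $\beta=4\kappa/s_W^2$ for the $W$. The spectral density of the two-loop propagator $d^{(2)}$ tends to $\beta/\sigma$. The finite parts of its zeroth and first logarithmic moments are $-5\beta/3$ and $\pi^2\beta/3$.

Regard either kernel in (29) as a polynomial $K(L)$ in $L=\ln(\hat s/M^2)$ at fixed angle. Then
$$K[d^{(2)}]=\beta\Big[\int_0^LK(L')\,dL'-\frac53K(L)-\frac{\pi^2}3K'(L)\Big]+O(1).\tag{30}$$

The $L^3$ term agrees with the fermionic part of Eq. (23) of [3], once photon exchange is restored with a photon mass $M_W$, as is done there.

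Applied to the Sudakov form factor $-L^2+3L-\frac72-\frac{2\pi^2}{3}$ contained in $K_A$, Eq. (30) gives $\beta(-\frac13L^3+\frac{19}6L^2-\frac{17}2L)$, in agreement with [11]. The second term exceeds the first for $L<9.5$, that is, up to about 9 TeV. The $L^3$ term alone is therefore a poor guide to the fermionic correction at the LHC.

The triangles enter only the single logarithm. Indeed, $E_0$ vanishes when $v_1\to0$ or $v_2\to0$, owing to the constant $1/3$ in (19). For $x\to0$ and $v_2/v_1=e^{2w}$,
$$E_0=\frac13\Big(\frac{w\cosh w}{\sinh^3w}-\frac1{\sinh^2w}\Big),\qquad \int_{-\infty}^{\infty}2\,dw\,E_0=\frac23 .$$
The triangles thus add $\beta L$ to $K_W$.

This coefficient can be tested. Factorisation [16] fixes the term $\beta L$ on each leg, up to a universal multiple of the coefficient of the double logarithm. Extracting that universal number from the quark pair ($K_A$) and from the photon leg ($K_W-K_A$) gives, respectively,
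$$\Big(\frac92-\frac{5\pi^2}6\Big)-5+\Big(\frac{65}{18}+\frac{\pi^2}2\Big)\qquad\text{and}\qquad-\frac{\pi^2}6+1+\Big(\frac{19}9-\frac{\pi^2}6\Big).$$
The first entries are one-loop matching constants [16]. The last come from the $n_f$ terms of the two-loop quark anomalous dimension, and of the gluon anomalous dimension plus the two-loop beta-function coefficient [17]. The middle entries come from (30) and from the triangles. Both sums equal $28/9-\pi^2/3$, as required.

## 3 Conclusions

Equation (21) extends the prompt-photon calculation of [1] by a complete gauge-invariant class of two-loop weak corrections. It holds for all helicities that contribute at this order, and for all values of $\hat s/M_W^2$ and $m_t^2/M_W^2$. Within this class it goes beyond the logarithmic results [3–6] by including every logarithm, the constant term and all power corrections. It also covers the threshold and low-energy regions, where the Sudakov expansion does not apply. At low energy it yields the closed form (27), which is less suppressed in $\hat s/M_Z^2$ than the one-loop amplitude.

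This is not the full two-loop correction. The bosonic graphs, which contain the $L^4$ terms, remain known only logarithmically. We have not treated $Z$+jet production, for which (13) must be generalised to $k^2\ne0$, nor channels with external bottom quarks. Hadronic predictions require numerical integration of (21) and convolution with parton densities, which we have not carried out.
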